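\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\cT{\mathcal{T}}
\def\cH{\mathcal{H}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\frob{\mathrm{Frob}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The rank one criterion in weight $k$]{A short proof of the rank one criterion for the Eisenstein ideal of weight $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>3$ and $\ell\equiv 1 \pmod p$ be primes. A theorem of Deo determines, by means of cup products, when the $p$-Eisenstein cuspidal Hecke algebra of weight $k$ and level $\Gamma_0(\ell)$ has rank one. We give a short proof of this theorem under the same hypotheses, including the case $k=2$. The cup products are read off from the two coordinates of one eigenvector equation at $\ell$. The proof uses neither deformation theory nor the index of the Eisenstein ideal.
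\end{abstract}

\maketitle

\section{Introduction}

Fix primes $p>3$ and $\ell\equiv 1\pmod p$, and an even integer $k\geq 2$. The Hecke operators $T_q$, for primes $q\neq\ell$, and the Atkin--Lehner involution $w_\ell$ generate a $\ZZ_p$-algebra $\TT^0$ of endomorphisms of $S_k(\Gamma_0(\ell),\ZZ_p)$. Write $\TT^0_\fm$ for its completion at
\[
\fm=(p,\ w_\ell+1,\ T_q-1-q^{k-1}\ \text{for } q\neq \ell),
\]
and put $r_k=\rank_{\ZZ_p}(\TT^0_\fm)$. This number counts cuspidal eigenforms congruent to an Eisenstein series. In weight $2$, the question of its value goes back to Mazur \cite{M}. We are concerned with deciding when $r_k=1$.

\subsection{History}
For $k=2$, Merel \cite{Mer} found a numerical criterion, which Lecouturier \cite{L} reproved and extended. Calegari and Emerton \cite{CE} brought Galois deformation rings to the problem. Wake and Wang-Erickson \cite{WWE} then deduced a cup product criterion from an $R=\TT$ theorem for pseudo-representations. Recently, Lang, M\"uller and Palvannan \cite{LMP} gave new proofs of the numerical criteria in weight $2$ by passing to level $\ell^2$. They build on work of Lang, Pollack and Wake \cite{LPW}, who produce Eisenstein congruences without computing constant terms.

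For $k>2$, Wake \cite{W} computed the reducible quotient of the Hecke algebra and the index of the Eisenstein ideal, and generalized Merel's criterion. Deo \cite{D} combined these two computations with deformation theory to obtain a cup product criterion in weight $k$.

\subsection{Aim and Setup}
Our aim is to prove Deo's criterion directly from standard facts about modular forms and their Galois representations. We keep his hypotheses.

\begin{setup}\label{setup}
Write $G=G_{\QQ,p\ell}$ and $G_{\QQ,p}$ for the Galois groups of $\QQ$ with ramification restricted to $\{p,\ell,\infty\}$ and $\{p,\infty\}$. Write $\chi_p$ for the $p$-adic cyclotomic character and $\omega_p$ for its reduction. Throughout, we assume that
\begin{enumerate}
\item $k$ is not divisible by $p-1$;
\item $\omega_p^{1-k}$ does not occur in $\mathrm{Cl}(\QQ(\zeta_p))\otimes\FF_p$;
\item $H^1(G_{\QQ,p},\omega_p^{k-1})$ is one dimensional over $\FF_p$.
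\end{enumerate}
\end{setup}

Choose non-zero classes
\[
a_0\in H^1(G,\FF_p),\qquad b_0\in H^1(G,\omega_p^{k-1}),\qquad c_0\in H^1(G,\omega_p^{1-k}),
\]
with $a_0$ and $c_0$ unramified at $p$, and $b_0$ unramified at $\ell$. They exist and are unique up to scalars, by the Kronecker--Weber theorem, hypothesis (3) and Lemma~\ref{cup} respectively. The hypotheses and the classes depend only on $k$ modulo $p-1$.

\subsection{Main Result}
The following is the first main theorem of \cite{D}. Its first part is due to Wake and Wang-Erickson \cite{WWE}.

\begin{thmA}\label{main}
In Setup~\ref{setup}, the equality $r_k=1$ is equivalent to
\begin{enumerate}
\item $c_0\cup a_0\neq 0$, when $k=2$;
\item $c_0\cup a_0\neq 0$ and $c_0\cup b_0\neq 0$, when $k>2$.
\end{enumerate}
\end{thmA}

The proof in \cite{D} compares a pseudo-deformation ring, an ordinary deformation ring and two Hecke algebras, through tangent space and obstruction calculations. It also quotes Wake's two computations \cite[Theorems 5.1.1 and 5.1.2]{W} and, in weight $2$, Mazur's theorems on the index and the principality of the Eisenstein ideal. We use no deformation rings and quote none of these results. We do need a weak form of \cite[Theorem 5.1.1]{W}, and we prove it. The further results of \cite{D} (the $R=\TT$ theorems, non-principality, and the translations into class groups) are not treated here.

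\subsection{Sketch of the proof}
There is a Galois representation $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over $\TT^0_\fm$ in which inertia at $\ell$ fixes a vector $(1,-x)^t$. The Eisenstein ideal is $(x)+J$, where $J$ is generated by the values of $c$. A suitable Frobenius element $g_\ell$ multiplies the vector by $\ell^{k/2}$, and the two coordinates of this equation give
\[
x\,b(g_\ell)\equiv 1-\ell^{k/2}\pmod J,\qquad
c(g_\ell)\equiv(\ell^{k-1}-\ell^{k/2})\,x\pmod{xJ}.
\]
The condition $c_0\cup a_0\neq0$ says that $b(g_\ell)$ is a unit. If $c_0\cup b_0\neq 0$ or $k=2$, then $J\subset x\fm$. Under both conditions the first congruence shows that $\fm=(p)$, so $r_k=1$.

Conversely, let $r_k=1$ and put $\nu=v_p(\ell-1)$. One Eisenstein series modulo $p^\nu$ shows that $J\subset(p^\nu x)$. Comparing valuations then gives $c_0\cup a_0\neq0$ in a weight prime to $p$, and after that $c_0\cup b_0\neq0$ in a weight divisible by $p$. Both kinds of weight are available, because for $k>2$ the rank depends only on $k$ modulo $p-1$.

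The ingredients have the following sources. Extracting cocycles from matrix entries is the method of Ribet \cite{R1} and Wiles \cite{Wi}; see also \cite[Theorem 1.5.5]{BC}. The representation over $\TT^0_\fm$ and the element $x$ appear in \cite[\S\S3--4]{D}, with precursors in \cite{CE,WWE}, and related identities at $\ell$ are used in \cite[\S5]{D}. The Eisenstein series is a version of those of Lecouturier \cite{L} and Wake \cite{W}. Testing the cup products at $\ell$ is as in \cite[Proposition 2.4.1]{SS}. Passing to a weight divisible by $p$ is Deo's idea. The new points are that the two congruences replace the deformation theory, and that using two weights replaces the index of the Eisenstein ideal.

\subsection{Structure of the paper}
Section~\ref{prelim} treats the cup products, constructs the Eisenstein series and lists the facts that we quote. Section~\ref{hecke} studies the representation over the Hecke algebra. Theorem~\ref{main} is proved in Section~\ref{results}.

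\subsection{Notation}
Put $\chi=\chi_p^{k-1}$ and $\nu=v_p(\ell-1)$, so that $v_p(\ell^n-1)=\nu+v_p(n)$ for $n\geq1$. Fix maps from $G_{\QQ_p}$ and $G_{\QQ_\ell}$ onto decomposition groups in $G$, and let $I_p$ and $I_\ell$ be the inertia groups. Frobenius elements are arithmetic. We choose
\begin{itemize}
\item $g_0\in I_p$ with $\omega_p^{k-1}(g_0)\neq1$, which is possible as $k-1$ is odd;
\item $i_\ell\in I_\ell$ lifting a topological generator of the maximal pro-$p$ quotient of $I_\ell$;
\item a Frobenius lift $g_\ell\in G_{\QQ_\ell}$ fixing $\zeta_\ell$, which is possible as $\QQ_\ell(\zeta_\ell)/\QQ_\ell$ is totally ramified.
\end{itemize}
Fix a surjective homomorphism $\log:(\ZZ/\ell\ZZ)^\times\to\ZZ/p^\nu\ZZ$, and view it also as a homomorphism on $G$ through the action on $\zeta_\ell$. It vanishes on $I_p$ and at $g_\ell$, and $\log(i_\ell)$ is a unit. We may take $a_0=\log \bmod p$.

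The $n$-th Fourier coefficient at $\infty$ of a modular form $f$ is written $f[n]$.

\section{Preliminary results}\label{prelim}

\subsection{Cup products}
We use local duality, the Poitou--Tate sequence and the Euler characteristic formulas \cite[Chapter I]{Mi}. Since $\omega_p$ is trivial on $G_{\QQ_\ell}$, a class $z\in H^1(G,\omega_p^j)$ restricts to a homomorphism $G_{\QQ_\ell}\to\FF_p$. This restriction is determined by $z(i_\ell)$ and $z(g_\ell)$, and $z$ is unramified at $\ell$ exactly when $z(i_\ell)=0$.

\begin{lem}\label{cup}
The classes in $H^1(G,\omega_p^{1-k})$ unramified at $p$ form a line, and $c_0(i_\ell)\neq0$. Moreover,
\[
c_0\cup a_0\neq0\iff c_0(g_\ell)\neq0,\qquad c_0\cup b_0\neq0\iff b_0(g_\ell)\neq0.
\]
\end{lem}

\begin{proof}
Let $M$ be $\FF_p$ or $\omega_p^{1-k}$, and put $h^i=\dim H^i(G,M)$. The Tate dual of $M$ is $\omega_p$ or $\omega_p^k$, and has no invariants. By Poitou--Tate, the map
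\begin{equation}\label{res}
H^2(G,M)\longrightarrow H^2(G_{\QQ_\ell},M)\simeq\FF_p
\end{equation}
is therefore onto. In both cases the global Euler characteristic formula gives $h^1=h^2+1\geq2$.

If $M=\FF_p$, then $h^1=2$ by Kronecker--Weber. If $M=\omega_p^{1-k}$, then by hypothesis (2) a class unramified at both $p$ and $\ell$ is zero. So $z\mapsto(z|_{G_{\QQ_p}},z(i_\ell))$ embeds $H^1(G,M)$ in $H^1(G_{\QQ_p},M)\oplus\FF_p$. This space has dimension $2$, because $M$ is neither $1$ nor $\omega_p$ on $G_{\QQ_p}$. Hence $h^1=2$ and the embedding is bijective. The first assertion follows.

In both cases $h^2=1$, so \eqref{res} is bijective and the cup products can be tested at $\ell$. On the plane $H^1(G_{\QQ_\ell},\FF_p)$ the cup product is alternating and non-degenerate. Thus two classes have non-zero product exactly when they are linearly independent. To conclude, note that $a_0(g_\ell)=b_0(i_\ell)=0$, while $a_0(i_\ell)$ and $c_0(i_\ell)$ are non-zero.
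\end{proof}

\subsection{Modular forms}
Let $\overline M_j$ be the space of reductions modulo $p$ of the Fourier expansions of forms in $M_j(\Gamma_0(\ell),\ZZ_p)$. We quote two facts.
\begin{enumerate}
\item[(M1)] If a form in $M_j(\Gamma_1(\ell),\ZZ_p)$ is congruent modulo $p$ to a non-zero constant, then $p-1\mid j$. See \cite[\S4]{G}.
\item[(M2)] For $j\geq2$, the Hasse invariant gives an inclusion $\overline M_j\subset\overline M_{j+p-1}$ compatible with all $T_q$, $q\neq\ell$. If $j>2$, then $T_p\overline M_{j+p-1}\subset\overline M_j$, since $T_p$ lowers every filtration exceeding $p+1$. See \cite[Lemma 1.9]{J}.
\end{enumerate}
The next lemma is also well known.

\begin{lem}\label{descent}
If $F\in M_k(\Gamma_1(\ell),\ZZ_p)$ is fixed modulo $p^\nu$ by the diamond operators, then $F$ is congruent modulo $p^\nu$ to a form in $M_k(\Gamma_0(\ell),\ZZ_p)$.
\end{lem}

\begin{proof}
Let $X/\ZZ_p$ be the compact modular curve with $\Gamma_0(\ell)$-structure and full level $3$ structure, and let $\underline\omega$ be its Hodge bundle. By \'etale descent, $F\bmod p^\nu$ is a form of level $\Gamma_0(\ell)$ in the sense of Katz. In other words, it is a $\GL_2(\FF_3)$-invariant section of $\underline\omega^k$ on $X_{\ZZ/p^\nu\ZZ}$. As in \cite[\S1.7]{K}, we have $H^1(X,\underline\omega^k)=0$, because $\underline\omega^k\simeq\Omega^1(\mathrm{cusps})\otimes\underline\omega^{k-2}$ has larger degree than $\Omega^1$ on every geometric component. So the section lifts to $X$. Now average the lift over $\GL_2(\FF_3)$, whose order $48$ is prime to $p$.
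\end{proof}

\begin{lem}\label{eis}
There is a form $E'\in M_k(\Gamma_0(\ell),\ZZ_p)$ such that, for all $n$ prime to $\ell$,
\[
E'[n]\equiv\sum_{m\mid n}m^{k-1}\bigl(\log(n/m)-\log(m)\bigr)\pmod{p^\nu}.
\]
\end{lem}

\begin{proof}
Let $U=(\ZZ/\ell\ZZ)^\times/\{\pm1\}$, and regard its characters as Dirichlet characters modulo $\ell$. For $\psi\neq1$ there are two normalized Eisenstein series of weight $k$, level $\ell$ and character $\psi$, even when $k=2$ \cite[\S\S4.5--4.6]{DS}. Their difference $D_\psi$ satisfies
\[
D_\psi[n]=\sum_{m\mid n}m^{k-1}\bigl(\psi(n/m)-\psi(m)\bigr)\qquad(n\geq1).
\]
For $u\in U$, put $F_u=|U|^{-1}\sum_{\psi\neq1}\psi(u)^{-1}D_\psi$. These forms have rational coefficients, and
\[
\sum_{u\in U}F_u=0,\qquad \langle v\rangle F_u=F_{u/v}.
\]
Let $\delta_u$ be the indicator function of the integers congruent to $\pm u$ modulo $\ell$. For $n\geq1$, orthogonality of characters gives
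\[
F_u[n]=\sum_{m\mid n}m^{k-1}\bigl(\delta_u(n/m)-\delta_u(m)\bigr)-2\,\frac{\ell^{k-1}-1}{\ell-1}\,\sigma_{k-1}(n/\ell).
\]
The last term accounts for the omitted character $\psi=1$, and is zero if $\ell\nmid n$. These coefficients are integers. Since $p-1\nmid k$, (M1) shows that the constant term is $p$-integral too.

Put $F=\sum_u\log(u)F_u$, using any lifts of the $\log(u)$ to $\ZZ$. It has the required coefficients, and
\[
\langle v\rangle F\equiv F+\log(v)\sum_uF_u=F\pmod{p^\nu}.
\]
Lemma~\ref{descent} now provides $E'$.
\end{proof}

\subsection{Galois representations}
Let $f$ be a normalized cuspidal newform over $\overline\QQ_p$ of weight $k$, trivial character and level $1$ or $\ell$, with coefficient field $K_f/\QQ_p$. There is a continuous irreducible representation $\rho_f:G\to\GL_2(K_f)$ with determinant $\chi$ and with $\tr\rho_f(\frob_q)=f[q]$ for $q\nmid p\ell$ \cite{De,R2}. We quote its local properties.
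\begin{enumerate}
\item[(G1)] If $f[p]$ is a unit, then $\rho_f|_{G_{\QQ_p}}$ has a one dimensional unramified quotient, on which $\frob_p$ acts by the unit root of $X^2-f[p]X+p^{k-1}$. See \cite[Theorem 2]{Wi}.
\item[(G2)] If $f$ has level $1$, then $\rho_f$ is unramified at $\ell$. If $f$ has level $\ell$ and $w_\ell f=wf$, then
\[
\rho_f|_{G_{\QQ_\ell}}\simeq\mu\otimes\begin{pmatrix}\chi_p^{k/2}&*\\0&\chi_p^{k/2-1}\end{pmatrix},
\]
where $\mu$ is unramified and $\mu(g_\ell)=-w$. See \cite{C}.
\item[(G3)] If $k=2$, then $\rho_f$ is a summand of the rational Tate module of the Jacobian of $X_0(\ell)$, which has good reduction at $p$. Hence every finite $G$-quotient of a stable finitely generated $\ZZ_p$-submodule of a sum of such representations is finite flat at $p$.
\end{enumerate}
In weight $2$ we also use that the extension of $\FF_p$ by $\omega_p$ given by the Kummer class of $p$ is not finite flat at $p$; see \cite[\S2.8]{S} or \cite[Proposition 8.2]{E}.

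\section{Hecke algebras}\label{hecke}

It is convenient to omit $w_\ell$ at first. Let $\cH$ be the $\ZZ_p$-algebra generated by the $T_q$, $q\neq\ell$, acting on $M_k(\Gamma_0(\ell),\ZZ_p)$. Let $\widetilde\cT$ be its completion at the ideal generated by $p$ and the $T_q-1-q^{k-1}$, and let $\cT$ be the cuspidal quotient of $\widetilde\cT$. Let $I\subset\cT$ be the ideal generated by the $T_q-1-q^{k-1}$, and put $\fn=(p)+I$. Note that $\cT=\ZZ_p+I$.

The ring $\cT$ is finite and free over $\ZZ_p$, and $K=\cT[1/p]$ is the product of the fields $K_f$. Here $f$ runs, up to Galois conjugacy, over the cuspidal newforms of level $1$ or $\ell$ with $f[q]\equiv1+q^{k-1}$ for all $q\neq\ell$.

\begin{lem}\label{lambda}
There is a $\ZZ_p$-linear map $\lambda:I\to\ZZ/p^\nu\ZZ$ with $\lambda(I^2)=0$ and
\[
\lambda(T_q-1-q^{k-1})=(1-q^{k-1})\log(q)\qquad(q\neq\ell).
\]
In particular $\cT\neq0$, so $\cT$ is local and $\cT/\fn=\FF_p$.
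\end{lem}

\begin{proof}
The algebra $\cH$ acts on all Eisenstein series of level $\Gamma_0(\ell)$ through one character $\pi:T_n\mapsto\sigma_{k-1}(n)$. Define a linear map
\[
\theta:\cH\to(\ZZ/p^\nu\ZZ)[\epsilon]/(\epsilon^2),\qquad \theta(T)=\pi(T)+\epsilon\,(TE')[1].
\]
With $\kappa$ the character $1+\epsilon\log$, Lemma~\ref{eis} gives $\theta(T_n)=\sum_{m\mid n}\kappa(n/m)\kappa(m)^{-1}m^{k-1}$ for $\ell\nmid n$. These are the coefficients of the formal Euler product
\[
\prod_{q\neq\ell}\bigl(1-\theta(T_q)q^{-s}+q^{k-1-2s}\bigr)^{-1},
\]
so they multiply by the same rule as the $T_n$. As the $T_n$ span $\cH$, the map $\theta$ is a ring homomorphism. Its target is Artinian and local, so it factors through $\widetilde\cT$.

Under the embedding $\widetilde\cT\subset\ZZ_p\times\cT$, the ideal generated by the $T_q-1-q^{k-1}$ is $0\times I$. Define $\lambda$ by $\theta(0,y)=\epsilon\lambda(y)$. It has the stated properties. Taking $q\equiv-1\pmod p$ to be a primitive root modulo $\ell$ shows that $\lambda\neq0$.
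\end{proof}

We now construct the representation and derive the two congruences.

\begin{prop}\label{rep}
Every $f$ occurring in $K$ has level $\ell$, and $\cT=\TT^0_\fm$. The product of the $\rho_f$ is conjugate to a representation
\[
\rho=\begin{pmatrix}a&b\\c&d\end{pmatrix}:G\to\GL_2(\cT)
\]
with the following properties, where $x=a(i_\ell)-1$ and $J$ is the ideal generated by $c(G)$.
\begin{enumerate}
\item[(i)] The matrix $\rho(g_0)$ is diagonal, $a\equiv1$ and $d\equiv\chi$ modulo $I$, and $I=(x)+J$.
\item[(ii)] The entry $b(g_\ell)$ is a unit if and only if $c_0\cup a_0\neq0$.
\item[(iii)] The element $\lambda(x)$ is a unit, and $\lambda(J)=0$.
\item[(iv)] We have $c(i_\ell)=-x^2$, and
\begin{align}
x\,b(g_\ell)&\equiv1-\ell^{k/2}\pmod J,\label{first}\\
c(g_\ell)&\equiv(\ell^{k-1}-\ell^{k/2})\,x\pmod{xJ}.\label{second}
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The basis.} Start with $\rho=\prod\rho_f:G\to\GL_2(K)$. By Chebotarev's theorem, $t(g)=\tr\rho(g)-1-\chi(g)$ lies in $I$ for all $g$. Each $f[p]$ is a unit, so by (G1) we can choose a basis in which $\rho(g_0)=\mathrm{diag}(1,\chi(g_0))$. Then $b$ vanishes on $G_{\QQ_p}$, and $a|_{G_{\QQ_p}}$ is the unramified character of (G1). We have
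\begin{align}
(1-\chi(g_0))(a(g)-1)&=t(g_0g)-\chi(g_0)t(g),\label{aentry}\\
b(g)c(h)&=a(gh)-a(g)a(h).\label{bc}
\end{align}
Since $1-\chi(g_0)$ is a unit, the elements $a(g)-1$, $d(g)-\chi(g)$ and $b(g)c(h)$ all lie in $I$.

Let $B\subset K$ be the $\cT$-module generated by $b(G)$. It is finitely generated, as $G$ is compact. Let $\eta:B\to\FF_p$ be any non-zero $\cT$-linear map. The rule $b(gh)=a(g)b(h)+b(g)d(h)$ shows that $\omega_p^{1-k}\cdot(\eta\circ b)$ is a non-zero cocycle with values in $\omega_p^{1-k}$. It vanishes on $I_p$, whereas a non-zero coboundary does not vanish at $g_0$. Its class is therefore a non-zero multiple of $c_0$, and $\eta(b(i_\ell))\neq0$ by Lemma~\ref{cup}.

By Nakayama's lemma, $B=\cT b(i_\ell)$. Each $\rho_f$ is irreducible, so $b(i_\ell)\in K^\times$. Rescale one basis vector to make $b(i_\ell)=1$. Then $B=\cT$, and $J\subset I$ by \eqref{bc}. Taking $\eta$ to be reduction modulo $\fn$ and applying Lemma~\ref{cup} gives (ii).

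Since $b(i_\ell)=1$, each $\rho_f$ is ramified at $\ell$, so $f$ has level $\ell$. By (G2), $\tr\rho_f(g_\ell)$ reduces to $-2w$. It also reduces to $1+\ell^{k-1}\equiv2$, so $w=-1$. Thus $w_\ell=-1$ on the summand of the cusp forms cut out by $\cT$, and $\cT=\TT^0_\fm$.

\emph{Proof of} (i). Modulo $J$, the entry $a$ is a character with pro-$p$ image, unramified outside $\ell$, and $d=\chi a^{-1}$. By Kronecker--Weber this character factors through $\log$. Hence
\begin{equation}\label{frob}
a(g_\ell)\equiv1,\qquad d(g_\ell)\equiv\ell^{k-1}\pmod J.
\end{equation}
It also follows that $a\equiv1$ and $d\equiv\chi$ modulo $(x)+J$. So $(x)+J$ contains $T_q-1-q^{k-1}$ for $q\nmid p\ell$. The same holds for $q=p$, because $T_p=a(\frob_p)+p^{k-1}a(\frob_p)^{-1}$. Therefore $I=(x)+J$.

\emph{Proof of} (iii). Lemma~\ref{lambda} and Chebotarev's theorem give $\lambda(t(g))=(1-\chi(g))\log(g)$ for all $g$. Applying $\lambda$ to \eqref{aentry} and using $\log(g_0)=0$, we get $\lambda(a(g)-1)=\log(g)$. In particular, $\lambda(x)$ is a unit. By \eqref{bc},
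\[
c(h)\equiv(a(i_\ell h)-1)-(a(i_\ell)-1)-(a(h)-1)\pmod{I^2},
\]
so $\lambda(c(h))=0$. As $\cT=\ZZ_p+I$ and $\lambda(I^2)=0$, we obtain $\lambda(J)=0$.

\emph{Proof of} (iv). By (G2), $\rho(i_\ell)$ has trace $2$ and determinant $1$, so
\[
\rho(i_\ell)=\begin{pmatrix}1+x&1\\-x^2&1-x\end{pmatrix}.
\]
In each $\rho_f$, the vectors fixed by this matrix form the line spanned by $(1,-x)^t$. By (G2), $g_\ell$ acts on that line by $\ell^{k/2}$. That is,
\[
a(g_\ell)-x\,b(g_\ell)=\ell^{k/2},\qquad c(g_\ell)-x\,d(g_\ell)=-\ell^{k/2}x.
\]
Substituting \eqref{frob} gives \eqref{first} and \eqref{second}.
\end{proof}

The class $b_0$ enters through the lower left entry.

\begin{lem}\label{lower}
Let $\eta:J\to\FF_p$ be a non-zero $\cT$-linear map with $\eta(x^2)=0$. Then $k>2$, and $\eta(c(g_\ell))\neq0$ if and only if $c_0\cup b_0\neq0$.
\end{lem}

\begin{proof}
The rule $c(gh)=c(g)a(h)+d(g)c(h)$ shows that $\eta\circ c$ is a non-zero cocycle with values in $\omega_p^{k-1}$. It vanishes at $g_0$, so it is not a coboundary. It vanishes at $i_\ell$, so its class is a non-zero multiple of $b_0$ by hypothesis (3). Lemma~\ref{cup} gives the equivalence.

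Suppose that $k=2$. Then $b_0$ is, up to a scalar, the Kummer class of $p$. The submodule $\cT\oplus J$ of $K^2$ is stable under $G$, and $(y,z)\mapsto(y\bmod\fn,\eta(z))$ maps it onto the representation $\left(\begin{smallmatrix}1&0\\ \eta\circ c&\omega_p\end{smallmatrix}\right)$. This representation is not finite flat at $p$, contrary to (G3).
\end{proof}

Finally, we record the instance of Hida's constancy of ordinary ranks that we need. The argument is the one used in \cite[\S5]{D}.

\begin{lem}\label{weight}
If $k>2$, then $r_{k+p-1}=r_k$.
\end{lem}

\begin{proof}
For $j\in\{k,k+p-1\}$, let $V_j\subset\overline M_j$ be the generalized eigenspace for the eigenvalues $T_q\mapsto1+q^{k-1}$, $q\neq\ell$. There are two Eisenstein series in weight $j$, and by Proposition~\ref{rep} no cuspidal oldforms contribute. So $\dim V_j=r_j+2$ by multiplicity one. As $T_p$ is invertible on $V_{k+p-1}$, (M2) gives $V_{k+p-1}=V_k$.
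\end{proof}

\section{Main results}\label{results}

We prove the two implications of Theorem~\ref{main} separately.

\begin{thm}\label{suff}
Assume that $k=2$ or $c_0\cup b_0\neq0$. Then $I=(x)$. If in addition $c_0\cup a_0\neq0$, then $r_k=1$.
\end{thm}

\begin{proof}
By Lemma~\ref{lower}, no non-zero $\cT$-linear map $J\to\FF_p$ kills both $x^2$ and $c(g_\ell)$. By Nakayama's lemma these two elements generate $J$. Hence $J\subset x\fn$ by \eqref{second}, and $I=(x)+J=(x)$.

If $c_0\cup a_0\neq0$, then $b(g_\ell)$ is a unit. By \eqref{first}, $1-\ell^{k/2}$ is then a unit multiple of $x$. So $x\in p\cT$ and $\fn=p\cT$. Thus $\cT/p\cT=\FF_p$, which means that $r_k=1$.
\end{proof}

\begin{thm}\label{nec}
Assume that $r_k=1$.
\begin{enumerate}
\item If $p\nmid k$, then $c_0\cup a_0\neq0$.
\item If $p\mid k$ and $c_0\cup a_0\neq0$, then $c_0\cup b_0\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
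Here $\cT=\ZZ_p$. By Proposition~\ref{rep}(iii), $x$ is a non-zero generator of $I$, and $J\subset\ker\lambda=p^\nu x\ZZ_p$. Since $x^2\in J$, we have $v_p(x)\geq\nu$. Dividing \eqref{first} by $x$ shows that $(1-\ell^{k/2})/x$ lies in $\ZZ_p$ and is congruent to $b(g_\ell)$ modulo $p$. Therefore
\[
\nu\leq v_p(x)\leq\nu+v_p(k),
\]
and by Proposition~\ref{rep}(ii) equality holds on the right exactly when $c_0\cup a_0\neq0$. If $p\nmid k$, this equality is forced, which proves (1).

Under the hypotheses of (2), we get $v_p(x)>\nu$. Also $p\nmid k/2-1$, so $v_p(\ell^{k-1}-\ell^{k/2})=\nu$. By \eqref{second}, $c(g_\ell)$ has valuation $\nu+v_p(x)$. Hence $c(g_\ell)$ generates $J$, and $x^2\in pJ$. Lemma~\ref{lower}, applied to $J\to J/pJ\simeq\FF_p$, gives $c_0\cup b_0\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The stated conditions imply $r_k=1$ by Theorem~\ref{suff}. Conversely, suppose that $r_k=1$. If $k=2$, then $p\nmid k$ and Theorem~\ref{nec}(1) applies.

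If $k>2$, consider the weights $k+n(p-1)$ with $n\geq0$. They all satisfy Setup~\ref{setup} with the same classes $a_0$, $b_0$ and $c_0$, and the rank is $1$ in each of them by Lemma~\ref{weight}. They also cover every residue class modulo $p$. In a weight prime to $p$, Theorem~\ref{nec}(1) gives $c_0\cup a_0\neq0$. In a weight divisible by $p$, Theorem~\ref{nec}(2) then gives $c_0\cup b_0\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J. Bella\"{i}che and G. Chenevier,
\emph{Families of Galois representations and Selmer groups},
Ast\'erisque 324 (2009).

\bibitem{CE} F. Calegari and M. Emerton,
\emph{On the ramification of Hecke algebras at Eisenstein primes},
Invent. Math. 160 (2005), 97--144.

\bibitem{C} H. Carayol,
\emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert},
Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 409--468.

\bibitem{De} P. Deligne,
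\emph{Formes modulaires et repr\'esentations $l$-adiques},
S\'eminaire Bourbaki, exp. 355, Lecture Notes in Math. 179, Springer, 1971, 139--172.

\bibitem{D} S. V. Deo,
\emph{The Eisenstein ideal of weight $k$ and ranks of Hecke algebras},
J. Inst. Math. Jussieu, published online 2023; arXiv:2106.04551.

\bibitem{DS} F. Diamond and J. Shurman,
\emph{A first course in modular forms},
Graduate Texts in Mathematics 228, Springer, 2005.

\bibitem{E} B. Edixhoven,
\emph{The weight in Serre's conjectures on modular forms},
Invent. Math. 109 (1992), 563--594.

\bibitem{G} B. Gross,
\emph{A tameness criterion for Galois representations associated to modular forms (mod $p$)},
Duke Math. J. 61 (1990), 445--517.

\bibitem{J} N. Jochnowitz,
\emph{Congruences between systems of eigenvalues of modular forms},
Trans. Amer. Math. Soc. 270 (1982), 269--285.

\bibitem{K} N. Katz,
\emph{$p$-adic properties of modular schemes and modular forms},
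Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{LMP} J. Lang, K. M\"uller and B. Palvannan,
\emph{A new perspective on the rank of Mazur's Eisenstein Hecke algebra},
arXiv:2605.04195 (2026).

\bibitem{LPW} J. Lang, R. Pollack and P. Wake,
\emph{Counting level-raising congruences using modular representation theory},
arXiv:2609.05144 (2026).

\bibitem{L} E. Lecouturier,
\emph{Higher Eisenstein elements, higher Eichler formulas and rank of Hecke algebras},
Invent. Math. 223 (2021), 485--595.

\bibitem{M} B. Mazur,
\emph{Modular curves and the Eisenstein ideal},
Publ. Math. Inst. Hautes \'Etudes Sci. 47 (1977), 33--186.

\bibitem{Mer} L. Merel,
\emph{L'accouplement de Weil entre le sous-groupe de Shimura et le sous-groupe cuspidal de $J_0(p)$},
J. Reine Angew. Math. 477 (1996), 71--115.

\bibitem{Mi} J. S. Milne,
\emph{Arithmetic duality theorems},
Academic Press, 1986.

\bibitem{R1} K. Ribet,
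\emph{A modular construction of unramified $p$-extensions of $\QQ(\mu_p)$},
Invent. Math. 34 (1976), 151--162.

\bibitem{R2} K. Ribet,
\emph{Galois representations attached to eigenforms with Nebentypus},
Lecture Notes in Math. 601, Springer, 1977, 17--51.

\bibitem{SS} K. Schaefer and E. Stubley,
\emph{Class groups of Kummer extensions via cup products in Galois cohomology},
Trans. Amer. Math. Soc. 372 (2019), 6927--6980.

\bibitem{S} J.-P. Serre,
\emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\overline\QQ/\QQ)$},
Duke Math. J. 54 (1987), 179--230.

\bibitem{W} P. Wake,
\emph{The Eisenstein ideal for weight $k$ and a Bloch--Kato conjecture for tame families},
J. Eur. Math. Soc., DOI 10.4171/JEMS/1251; arXiv:2002.02442.

\bibitem{WWE} P. Wake and C. Wang-Erickson,
\emph{The rank of Mazur's Eisenstein ideal},
Duke Math. J. 169 (2020), 31--115.

\bibitem{Wi} A. Wiles,
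\emph{On ordinary $\lambda$-adic representations associated to modular forms},
Invent. Math. 94 (1988), 529--573.

\end{thebibliography}
\end{document}
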